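\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=55pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{Sharp fluctuations of the range of the random walk excited to the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The random walk excited to the center on $\Z^d$ is pushed toward the origin whenever it leaves a vertex for the first time. When the push is opposite to a subgradient of a norm, the range after $n$ steps is close to a ball of that norm, with radius $r_n$ of order $n^{1/(d+1)}$. We determine the size of the error for every norm and every $d\geq2$. For $d\geq3$, the Hausdorff distance between the range and the ball is almost surely of exact order $\log n$. For $d=2$, the displacement of the boundary, divided by $\sqrt{r_n}$, converges in law in the uniform norm to a continuous Gaussian process, and the inner and outer radii obey a law of the iterated logarithm whose constant we identify. This sharpens the $\ell^1$ shape theorem of Nguyen and the fluctuation bounds of Bou-Rabee, Nguyen, Peres and Singh.
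\end{abstract}
\maketitle

\section{Introduction}
\subsection{Description of the model}
The random walk excited to the center is a version, due to Kozma \cite{CZ,Kozma}, of the excited random walk of Benjamini and Wilson \cite{BW}. Its first step out of a nonzero vertex has an inward drift, and all its other steps are symmetric. We use a formulation that contains the models of \cite{BNPS,Nguyen,Singh}.

Fix $d\geq2$, a norm $\Psi$ on $\R^d$ and a constant $\gamma>0$. Write $|x|$ for the Euclidean norm, and set $\B_s:=\{\Psi<s\}$ and $\Sigma:=\{\Psi=1\}$. Let $P$ be the transition matrix of simple random walk on $\Z^d$. Let $K$ be a nearest-neighbor transition matrix with $K(0,\cdot)=P(0,\cdot)$, whose mean step $b(x):=\sum_yK(x,y)(y-x)$ satisfies
\begin{align}
 b(x)=-\gamma(x)\xi(x)\quad\text{for }x\neq0. \label{eq:drift}
\end{align}
Here $\xi(x)$ is a subgradient of $\Psi$ at $x$, $\inf_x\gamma(x)>0$, and $\gamma(x)=\gamma$ outside a finite union of hyperplanes. No ellipticity is assumed.

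The walk starts at $X_0=0$. Its local times and range are
\begin{align*}
 \ell_n(x):=\sum_{j=0}^{n-1}\1_{\{X_j=x\}},\qquad \Rcal_n:=\{X_0,\ldots,X_n\}.
\end{align*}
Given $\F_n:=\sigma(X_0,\ldots,X_n)$, the position $X_{n+1}$ has law $K(X_n,\cdot)$ if $\ell_n(X_n)=0$, and law $P(X_n,\cdot)$ otherwise.

The walk of Nguyen \cite{Nguyen}, with parameter $\theta\in(0,1]$, is of this form with
\begin{align}
 \Psi=\|\cdot\|_1,\qquad \xi(x)=(\operatorname{sgn}x_i)_{i\leq d},\qquad \gamma(x)=\theta/\kappa(x),\qquad \gamma=\theta/d, \label{eq:l1}
\end{align}
where $\kappa(x)$ counts the nonzero coordinates of $x$. Singh \cite{Singh} takes $\Psi=|\cdot|$ and $\gamma(x)\equiv\gamma$. Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS} allow any norm, with $K(x,x\pm e_i)=\frac1{2d}\mp\frac\gamma2\xi_i(x)$.

\subsection{Main results}
Let $D_n:=\Rcal_n+[0,1)^d$, and define the limiting, inner and outer radii by
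\begin{align*}
 r_n:=\Big(\frac{(d+1)n}{2d\gamma|\B_1|}\Big)^{1/(d+1)},\qquad r_n^-:=\inf_{z\notin D_n}\Psi(z),\qquad r_n^+:=\sup_{z\in D_n}\Psi(z).
\end{align*}
Let $\Delta_n$ be the Hausdorff distance, in the norm $\Psi$, between $\Rcal_n$ and $\overline{\B}_{r_n}$. In this notation, the shape theorem \cite[Theorem~1.1]{Nguyen} says that $\Delta_n/r_n\to0$ in probability for the walk \eqref{eq:l1}.

\begin{theorem}[Logarithmic fluctuations]\label{thm:high}
Let $d\geq3$ and $p>0$. There are $c,C>0$ such that, with probability at least $1-Cn^{-p}$,
\begin{align}
 r_n^-\geq r_n-C\log n,\qquad r_n+c\log n\leq r_n^+\leq r_n+C\log n, \label{eq:high}
\end{align}
and, for every $x\in\Z^d$,
\begin{align}
 \big|\ell_n(x)-2d\gamma(r_n-\Psi(x))_+\big|\leq C\sqrt{(r_n-\Psi(x))_+\log n}+C\log n. \label{eq:highlt}
\end{align}
In particular, almost surely, $c\log n\leq\Delta_n\leq C\log n$ for all large $n$.
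\end{theorem}

In the plane we describe the whole boundary. For $z\in\Sigma$, set
\begin{align*}
 H_n^-(z):=\frac{\inf\{s\geq0:sz\notin D_n\}-r_n}{\sqrt{r_n}},\qquad
 H_n^+(z):=\frac{\sup\{s\geq0:sz\in D_n\}-r_n}{\sqrt{r_n}}.
\end{align*}
Let $\mathcal P$ be the space of real polynomials on $\R^2$ with constant Laplacian. For $f\in\mathcal P$ and a bounded Borel function $h$ on $\Sigma$, define
\begin{align*}
 L_f(h):=\int_\Sigma h\,\partial_\nu f\rmd\sigma,\qquad \mathcal Q(f):=\frac2\gamma\int_{\B_1}(1-\Psi)|\nabla f|^2\rmd z,
\end{align*}
where $\sigma$ is the surface measure on $\Sigma$ and $\nu$ is the outer unit normal.

\begin{theorem}[Gaussian fluctuations]\label{thm:plane}
Let $d=2$. There is a centered Gaussian random element $\mathsf h$ of $C(\Sigma)$, unique in law, such that $\E L_f(\mathsf h)^2=\mathcal Q(f)$ for all $f\in\mathcal P$. Moreover:
\begin{enumerate}[label=\textup{(\roman*)}]
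\item For every $p>0$ there is $C$ such that $|r_n^\pm-r_n|\leq C\sqrt{r_n\log n}$ with probability at least $1-Cn^{-p}$.
\item The pair $(H_n^-,H_n^+)$ converges in law to $(\mathsf h,\mathsf h)$ in the uniform norm, and $\Delta_n/\sqrt{r_n}$ converges in law to $\max_\Sigma|\mathsf h|$.
\item With $\sigma_*^2:=\max_{z\in\Sigma}\E\,\mathsf h(z)^2\in(0,\infty)$, almost surely,
\begin{align*}
 \limsup_{n\to\infty}\frac{r_n^+-r_n}{\sqrt{2r_n\log\log n}}
 =\limsup_{n\to\infty}\frac{r_n-r_n^-}{\sqrt{2r_n\log\log n}}
 =\limsup_{n\to\infty}\frac{\Delta_n}{\sqrt{2r_n\log\log n}}=\sigma_*.
\end{align*}
\end{enumerate}
\end{theorem}

For $n=\lfloor tR^{d+1}\rfloor$, the rescaled Hausdorff distance that tends to zero in \cite{Nguyen} therefore has exact order $R^{-1}\log R$ almost surely when $d\geq3$, and exact order $R^{-1/2}$ in law when $d=2$.

The closest earlier work is \cite{BNPS}, which unites \cite{Nguyen}, \cite{Singh} and a draft of Bou-Rabee and Peres. It proves the almost sure shape theorem for every norm. For the Euclidean norm, Theorem~1.2 there gives, with probability at least $1-Cn^{-p}$,
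\begin{align*}
 |r_n^--r_n|&\leq C\sqrt{r_n\log n}, & r_n^+-r_n&\leq C\sqrt{r_n}(\log n)^{5/2} &&\text{for }d=2,\\
 |r_n^--r_n|&\leq C\log n, & r_n^+-r_n&\leq C(\log n)^{d+1} &&\text{for }d\geq3.
\end{align*}
The rates obtained there for other norms are slower. We replace both outer bounds by optimal ones and prove all four bounds for every norm, including norms whose balls have corners and flat faces.

In the Euclidean case, \cite{BNPS} also contains a lower bound of order $\log n$ for $\max\{r_n-r_n^-,r_n^+-r_n\}$, and limit laws for the sum of $|x|$ over the range and for the local times at fixed vertices. Its Theorem~1.3 shows that the order in Theorem~\ref{thm:plane}(i) cannot be lowered, and that the first two upper limits in (iii) are at least $(20\pi\gamma)^{-1/2}$. Testing with $|z|^2$ and the homogeneous harmonic polynomials, we find in this case
\begin{align*}
 \mathsf h(e^{\mathrm i\phi})=\frac1{\sqrt{\pi\gamma}}\Big(\frac{Z_0}{\sqrt{20}}+\sum_{k\geq1}\sqrt{\tfrac2{k(2k+1)}}\,(Z_k\cos k\phi+Z_k'\sin k\phi)\Big),\qquad
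 \sigma_*^2=\frac{81-80\log2}{20\pi\gamma},
\end{align*}
with independent standard normal variables $Z_k,Z_k'$.

For comparison, an internal diffusion-limited aggregation cluster of radius $r$ has fluctuations $O(\log r)$ in the plane and of order $\sqrt{\log r}$ in higher dimensions \cite{AG1,AG2,JLS1,JLS2}. Its boundary has a Gaussian limit as a distribution \cite{JLS3}. Our lower bound in \eqref{eq:high} concerns the outer radius only; we do not prove that $r_n-r_n^-\geq c\log n$.

\subsection{Strategy of the proof}
\begin{itemize}[leftmargin=10pt]
\item In Section 2, we write the local times as a potential plus a martingale (Proposition~\ref{prop:green}) and locate the boundary roughly (Proposition~\ref{prop:coarse}). These two steps follow \cite{BNPS,Nguyen,Singh}; we include proofs because \eqref{eq:drift} is more general. The new estimate is Proposition~\ref{prop:nondeg}: a protrusion of height $L$ forces a local time of order $L$ nearby. The crossing estimates of those papers give only $L/\log n$. Our estimate plays the part of the thin tentacle lemma of \cite{JLS1}, and of nondegeneracy in free boundary problems \cite{AC}.

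\item In Section 3, we prove a deterministic compactness theorem for sets that differ from a ball in a thin shell (Proposition~\ref{prop:limit}). We compare the upper and lower limits of the boundary, in the sense of Barles and Perthame \cite{BaPe}. The lower limit is handled by a local form of the contact point argument of \cite{BNPS,Singh}. For the upper limit we reflect across a supporting hyperplane and magnify the shell, which produces the equation of the dam problem \cite{BKS}. In place of curvature we use the positivity of the double layer kernel of a convex set, which goes back to C.~Neumann; see \cite{MMOR}.

\item In Section 4, we deduce that $r_n^+-r_n^-$ is controlled by the martingale near the boundary (Proposition~\ref{prop:width}), and we estimate that martingale. The lower bound in \eqref{eq:high} comes from forcing a straight protrusion, an idea used in \cite{AG2,BNPS}. We identify the planar limit by testing with polynomials, as in \cite{JLS3}.
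\end{itemize}

\subsection*{AI disclosure} This paper was written by an AI system.

\section{Preliminary results}

We write $B(y,\rho)$ for an open Euclidean ball and $|A|$ for cardinality or volume. Functions on $\Z^d$ are extended to $\R^d$ by making them constant on the cells $x+[0,1)^d$. Constants $c,C$ may depend on the model, and $n$ is always large. A statement holds \emph{with high probability} if, for each $p>0$, its constants can be chosen so that it has probability at least $1-Cn^{-p}$. For $\rho\geq3$, set $\Lambda_\rho:=\log\rho$ if $d=2$, and $\Lambda_\rho:=1$ if $d\geq3$.

Let $N$ be a martingale with $N_0=0$, increments bounded by $\beta$, and predictable bracket $\langle N\rangle$. Freedman's inequality \cite[Theorem~1.6]{Freedman} states that
\begin{align}
 \P\big(N_j\geq t\text{ and }\langle N\rangle_j\leq v\text{ for some }j\big)\leq\exp\Big(-\frac{t^2}{2(v+\beta t)}\Big). \label{eq:freedman}
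\end{align}
A union bound over dyadic $v$ shows that, with high probability,
\begin{align}
 |N_n|\leq C\big(\sqrt{\langle N\rangle_n\log n}+\beta\log n\big), \label{eq:whp}
\end{align}
simultaneously for any given family of polynomially many such martingales.

\subsection{The potential of a set}
Every subgradient $\xi$ of $\Psi$ at $x\neq0$ satisfies
\begin{align}
 c\leq|\xi|\leq C,\qquad \xi\cdot x=\Psi(x),\qquad \xi\cdot(x-z)\geq\Psi(x)-\Psi(z)\quad\text{for all }z. \label{eq:convex}
\end{align}
Following \cite{BNPS}, for a bounded measurable set $E$ we define
\begin{align*}
 V_E(z):=\int_Ek(x,z)\rmd x,\qquad k(x,z):=\frac{\nabla\Psi(x)\cdot(x-z)}{\varsigma_d|x-z|^d},
\end{align*}
where $\varsigma_d$ is the area of the Euclidean unit sphere.

\begin{lemma}\label{lem:pot}
The function $V_E$ is continuous, $V_{rE}(rz)=rV_E(z)$, and $|V_E|\leq C|E|^{1/d}$. In the sense of distributions, $\dv(\nabla V_E+\1_E\nabla\Psi)=0$. Furthermore,
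\begin{align}
 V_{\B_s}=(s-\Psi)_+,\qquad |V_E|\leq w\quad\text{if }E\subset\{s\leq\Psi\leq s+w\}. \label{eq:shell}
\end{align}
\end{lemma}

\begin{proof}
The first assertions follow from $|k(x,z)|\leq C|x-z|^{1-d}$, from scaling, and from the fact that $x/(\varsigma_d|x|^d)$ is the gradient of the fundamental solution of the Laplacian. In polar coordinates, $V_E(z)$ is the average over unit vectors $e$ of $\int_0^\infty\1_E(z+te)\,\partial_t\Psi(z+te)\rmd t$. Along a ray, $\Psi$ is first nonincreasing and then nondecreasing. This gives \eqref{eq:shell}.
\end{proof}

\subsection{Green function representation}
For a function $f$ on $\Z^d$, define the martingale $N_n(f):=\sum_{j<n}\big(f(X_{j+1})-\E[f(X_{j+1})\mid\F_j]\big)$. Then
\begin{align}
 f(X_n)-f(0)=\sum_x\ell_n(x)(P-I)f(x)+\sum_{x\in\Rcal_{n-1}}(K-P)f(x)+N_n(f). \label{eq:dynkin}
\end{align}
Let $G$ be the Green function of simple random walk for $d\geq3$, and minus its potential kernel for $d=2$. Then $(I-P)G=\1_{\{0\}}$. By \cite[Theorems~4.3.1 and~4.4.4]{LL}, for $x\neq0$ and lattice unit vectors $e$,
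\begin{align}
 G(x+e)-G(x)=-\frac{2d}{\varsigma_d}\frac{e\cdot x}{|x|^d}+O(|x|^{-d}). \label{eq:gradG}
\end{align}
For $z\in\Z^d$, set $M_n(z):=N_n(G(\cdot-z))$. This martingale has bounded increments, and
\begin{align}
 \langle M(z)\rangle_n\leq C\sum_x\ell_n(x)(1+|x-z|)^{2-2d}. \label{eq:bracket}
\end{align}

\begin{proposition}\label{prop:green}
For every $z\in\R^d$, we have $|\ell_n(z)-2d\gamma V_{D_n}(z)-M_n(z)|\leq C\log n$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:dynkin} to $f=G(\cdot-\lfloor z\rfloor)$. The left side is $O(\log n)$, and the first sum is $-\ell_n(z)$. By \eqref{eq:gradG},
\begin{align*}
 \big|(K-P)f(x)-2d\gamma V_{x+[0,1)^d}(z)\big|\leq C(1+|x-z|)^{-d}+C\,\mathrm{err}(x)(1+|x-z|)^{1-d},
\end{align*}
where $\mathrm{err}(x):=\int_{x+[0,1)^d}|b(x)+\gamma\nabla\Psi(y)|\rmd y$. By Lemma~\ref{lem:geom}, the right side has a bounded sum over each dyadic annulus around $z$. The range meets $O(\log n)$ such annuli, and the cell of $X_n$ contributes $O(1)$.
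\end{proof}

\subsection{Local times near a protrusion}

\begin{proposition}\label{prop:nondeg}
There is $c_*>0$ such that the following holds with high probability. For every $x\in D_n$ and every $L$ with $C\Lambda_n\log n\leq L\leq\Psi(x)$, there is $y\in\Z^d$ such that
\begin{align}
 \ell_n(y)\geq c_*L\qquad\text{and}\qquad\Psi(y)\geq\Psi(x)-L+c_*|y-x|. \label{eq:nondeg}
\end{align}
\end{proposition}

We first prove a local estimate. Fix $c_0\in(0,1/2)$, and put $\eps:=c_0/100$ and $\tau:=\eps/2$. Let $y\in\Z^d$, let $e\in\R^d$ be a unit vector, and let $T$ be a bounded stopping time. Let $\mathcal H(\rho)$ be the event that $\ell_T$ does not vanish identically on $\Z^d\cap B(y,\rho)$. Let $\mathcal E(\rho,a)$ be the event that $\ell_T(y)>0$ and that every vertex $x\in B(y,\rho)$ with $\ell_T(x)>0$ satisfies
\begin{align*}
 \ell_T(x)\leq a\rho\qquad\text{and}\qquad e\cdot(x-y)\leq\eps|x-y|.
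\end{align*}

\begin{lemma}\label{lem:local}
There are $a_0,c,C>0$, depending only on $d$ and $c_0$, with the following property. If $\rho\geq3$ and $b(x)\cdot e\leq-c_0$ at all vertices of $B(y,\rho)$, then, for $0<a\leq a_0$,
\begin{align}
 \P\big(\mathcal E(\rho,a)\setminus\mathcal E(\tau\rho,a/2)\big)&\leq C\rho^d\exp\big(-ca^{2d+1}\rho/\Lambda_\rho\big)\,\P(\mathcal H(\rho)), \label{eq:step}\\
 \P(\mathcal E(\rho,a_0))&\leq C\rho^{-2d-1}\,\P(\mathcal H(\rho)). \label{eq:bottom}
\end{align}
\end{lemma}

\begin{proof}
We may assume that $1/\rho\leq a\leq1$, since $\mathcal E(\rho,a)$ is empty for smaller $a$. Write $B:=B(y,\rho)$, and note that $0\notin B$ because $b(0)=0$. Let $S$ be the minimum of $T$ and the first $j$ such that $X_j\in B$ and either $e\cdot(X_j-y)>\eps|X_j-y|$ or $\ell_j(X_j)+1>a\rho$. Then $\ell_S\leq a\rho$ at the vertices of $B$, and $S=T$ on $\mathcal E(\rho,a)$. Let $A$ be the set of vertices of $B(y,\eps\rho)$ at which $\ell_S>0$.

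We first bound $|A|$. For an integer $m\geq3$, set
\begin{align*}
 \phi(x):=3\eps+\frac{e\cdot(x-y)}\rho-\frac{c_0|x-y|^2}{4\rho^2},\qquad f:=\phi_+^m.
\end{align*}
We have $b\cdot\nabla\phi\leq-c_0/(2\rho)$ in $B$, and $\phi\geq\eps$ in $B(y,\eps\rho)$. If the walk enters $B$ at a time $j<S$, then $|X_j-y|\geq\rho/2$, and so $\phi(X_j)\leq4\eps-c_0/16<0$. Every sojourn in $B$ before $S$ thus starts at a zero of $f$. Consequently,
\begin{align}
 \sum_{j<S}\1_{\{X_j\in B\}}\big(f(X_{j+1})-f(X_j)\big)\geq0. \label{eq:sojourn}
\end{align}
A vertex $x\in B$ with $\ell_S(x)>0$ has at most $a\rho$ departures before $S$, and exactly one of them uses $K$. By Taylor's formula and Young's inequality, the conditional means of the corresponding increments add up to at most
\begin{align*}
 -\frac{c_0m}{2\rho}\phi_+(x)^{m-1}+C_m\frac a\rho\Big(\phi_+(x)+\frac1\rho\Big)^{m-2}\leq\frac{-c_0\phi_+(x)^{m-1}+C_m'a^{m-1}}\rho.
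\end{align*}
Inserting this in \eqref{eq:sojourn}, we obtain
\begin{align}
 |A|\leq C_m\rho^da^{m-1}\1_{\mathcal H(\rho)}+N_S. \label{eq:density}
\end{align}
Here $N$ is a martingale that moves only when the walk is in $B$, has increments bounded by $C_m$, and satisfies $\langle N\rangle_S\leq C_ma\rho^{d+1}$. Since $y\in A$ on $\mathcal E(\rho,a)$, taking expectations gives
\begin{align}
 \P(\mathcal E(\rho,a))\leq C_m\rho^da^{m-1}\,\P(\mathcal H(\rho)). \label{eq:small}
\end{align}

We next prove \eqref{eq:step}. As $\mathcal E(\rho,a)\subset\mathcal H(\rho)$, we may assume that $a\rho/\Lambda_\rho$ exceeds a large constant. Take $m=d+2$ in \eqref{eq:density}, and apply \eqref{eq:freedman} conditionally on the history up to the first entrance into $B$. Outside an event of probability at most $\exp(-ca^{2d+1}\rho^{d-1})\P(\mathcal H(\rho))$, we get
\begin{align}
 |A|\leq Ca^{d+1}\rho^d. \label{eq:sparse}
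\end{align}
Fix a smooth function $\chi$ that equals one on $B(0,\eps/8)$ and vanishes outside $B(0,\eps/4)$. For a vertex $z\in B(y,\tau\rho)$, let
\begin{align*}
 g(x):=\chi\big((x-z)/\rho\big)\big(G(x-z)-G(\lceil\rho\rceil e_1)\big).
\end{align*}
The support of $g$ and its neighbors lie in $B(y,\eps\rho)$. By \eqref{eq:gradG}, we have $|g|\leq C\Lambda_\rho$ and $|(I-P)g-\1_{\{z\}}|\leq C\rho^{-d}$, and the increments of $g$ at $x$ are at most $C(1+|x-z|)^{1-d}$. When \eqref{eq:sparse} holds, \eqref{eq:dynkin} therefore gives
\begin{align*}
 \ell_S(z)\leq C\Lambda_\rho+Ca\rho^{1-d}|A|+C|A|^{1/d}+N_S(g)\leq C\Lambda_\rho+Ca^{1+1/d}\rho+N_S(g).
\end{align*}
For small $a_0$, the first two terms on the right total at most $\tau a\rho/4$. Since $\langle N(g)\rangle_S\leq Ca\rho\Lambda_\rho$, the same conditional use of \eqref{eq:freedman} yields
\begin{align*}
 \P\big(N_S(g)>\tau a\rho/4\big)\leq\exp(-ca\rho/\Lambda_\rho)\,\P(\mathcal H(\rho)).
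\end{align*}
A union bound over $z$ proves \eqref{eq:step}.

For \eqref{eq:bottom} we may take $\rho$ large. Let $J$ be the largest integer with $(2^{-2d-1}\tau)^J\geq\rho^{-1/2}$. Apply \eqref{eq:step} to $(\tau^j\rho,2^{-j}a_0)$ for $0\leq j<J$, and \eqref{eq:small} to $(\tau^J\rho,2^{-J}a_0)$. This gives
\begin{align*}
 \P(\mathcal E(\rho,a_0))\leq\big(CJ\rho^de^{-c\sqrt\rho/\log\rho}+C_m\rho^d2^{-J(m-1)}\big)\P(\mathcal H(\rho)).
\end{align*}
Since $J$ has order $\log\rho$, a large fixed $m$ gives \eqref{eq:bottom}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
After halving $L$ and decreasing $c_*$, it suffices to treat vertices $x_0\in\Rcal_{n-1}$ and integers $L<\Psi(x_0)$. Fix $x_0\in\Z^d$ with $|x_0|\leq n$ and such an integer $L$. By a union bound, it is enough to show that the event that $\ell_n(x_0)>0$ and no $y$ satisfies \eqref{eq:nondeg} with $x=x_0$ has probability at most $e^{-cL/\Lambda_n}$.

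Let $s:=\Psi(x_0)-L$, and let $\delta(x)$ be the Euclidean distance from $x$ to $\B_s$. It is convex and comparable to $(\Psi(x)-s)_+$. If $\delta(y)>0$, let $\pi y$ be the point of $\overline\B_s$ nearest to $y$, and put $e_y:=(y-\pi y)/\delta(y)=\nabla\delta(y)$. By \eqref{eq:convex},
\begin{align*}
 \xi(x)\cdot(y-\pi y)\geq\Psi(x)-s-C|x-y|\geq c\delta(y)-C'|x-y|.
\end{align*}
Hence there is $c_0\in(0,1/2)$, depending only on the model, such that $b\cdot e_y\leq-c_0$ at the vertices of $B(y,c_0\delta(y))$. We use Lemma~\ref{lem:local} with this $c_0$. Set
\begin{align*}
 \rho_*:=\frac{c_0\delta(x_0)}2,\quad \psi(x):=\delta(x)-\frac\eps2|x-x_0|-\frac{\delta(x_0)}2,\quad \Omega:=\Big\{x:\delta(x)>\frac\eps2|x-x_0|\Big\}.
\end{align*}
The function $\psi$ is $2$-Lipschitz. If $\psi(y)>0$, then $\rho_*\leq c_0\delta(y)$ and $B(y,\rho_*)\subset\Omega$.

Let $T$ be the minimum of $n$ and the first $j$ with $X_j\in\Omega$ and $\ell_j(X_j)+1>a_0\rho_*$. If $T<n$, then $y=X_T$ satisfies \eqref{eq:nondeg} for a suitable $c_*$. It thus suffices to bound $\P(\ell_T(x_0)>0)$. Let $\lambda:=C_1\Lambda_n$, with $C_1$ large, and define
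\begin{align*}
 p_*:=\max_{x\in\Z^d}e^{\psi(x)/\lambda}\,\P(\ell_T(x)>0).
\end{align*}
This is finite because $T\leq n$. Since $\psi(x_0)\geq cL$, the proof will be complete once we show that $p_*\leq1$.

Call $y$ a \emph{tip} if $\ell_T(y)>0$ and no other vertex $x$ with $\ell_T(x)>0$ satisfies $\delta(x)\geq\delta(y)+\eps|x-y|$. Fix a vertex $y$ with $\psi(y)>0$, and take $e=e_y$. Convexity gives $\delta(x)\geq\delta(y)+e\cdot(x-y)$, so $\mathcal E(\rho_*,a_0)$ occurs whenever $y$ is a tip. By the definition of $p_*$,
\begin{align*}
 \P(\mathcal H(\rho))\leq C\rho^de^{2\rho/\lambda}\,p_*e^{-\psi(y)/\lambda}.
\end{align*}
Put $\rho_j:=\tau^j\rho_*$, and let $J$ be the last index with $\rho_J\geq\lambda$. Apply \eqref{eq:step} with $a=a_0$ at the radii $\rho_0,\ldots,\rho_{J-1}$, and \eqref{eq:bottom} at $\rho_J$. We obtain
\begin{align*}
 \P(y\text{ is a tip})\leq Cp_*e^{-\psi(y)/\lambda}\Big(\lambda^{-d-1}+\sum_{j<J}\rho_j^{2d}\exp\Big(\frac{2\rho_j}\lambda-\frac{c\rho_j}{\Lambda_{\rho_j}}\Big)\Big).
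\end{align*}
We have $\Lambda_{\rho_j}\leq\Lambda_n$. If $C_1\geq4/c$, the $j$th summand is therefore at most $\rho_j^{2d}\exp(-c\rho_j/(2\Lambda_{\rho_j}))\leq C\rho_j^{-d-1}$. Thus, with $C$ independent of $C_1$,
\begin{align}
 \P(y\text{ is a tip})\leq C\lambda^{-d-1}p_*e^{-\psi(y)/\lambda}. \label{eq:tip}
\end{align}

Now suppose that $\psi(x)>0$ and $\ell_T(x)>0$. Among the vertices $y$ with $\ell_T(y)>0$ and $\delta(y)\geq\delta(x)+\eps|y-x|$, choose one that maximizes $\delta$. By the triangle inequality it is a tip, and $\psi(y)\geq\psi(x)+\frac\eps2|y-x|$. Summing \eqref{eq:tip}, we find for large $C_1$ that
\begin{align*}
 e^{\psi(x)/\lambda}\,\P(\ell_T(x)>0)\leq C\lambda^{-d-1}p_*\sum_{y\in\Z^d}e^{-\eps|y-x|/(2\lambda)}\leq\frac{Cp_*}\lambda\leq\frac{p_*}2.
\end{align*}
When $\psi(x)\leq0$, the left side is at most one. Hence $p_*\leq\max\{1,p_*/2\}$, and $p_*\leq1$.
\end{proof}

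\subsection{Coarse bounds for the range}
Set $W_n:=r_n^+-r_n^-$ and $Q_n:=N_n(|\cdot|^2)$.

\begin{proposition}\label{prop:coarse}
With high probability, $r_n^\pm=r_n+O(r_n^{1-1/(5d)})$,
\begin{gather}
 \max_{|z|\leq n^2}|M_n(z)|\leq C\sqrt{r_n}\log n,\qquad |Q_n|\leq Cr_n^{(d+3)/2}\sqrt{\log n}, \label{eq:crude}\\
 \Big|\int_{D_n}\Psi-\int_{\B_{r_n}}\Psi\Big|\leq C(r_n^d+|Q_n|),\qquad \max\{r_n^--r_n,\,r_n-r_n^+\}\leq C\Big(1+\frac{|Q_n|}{r_n^d}\Big). \label{eq:moment}
\end{gather}
\end{proposition}

\begin{proof}
Let $Y:=\max\ell_n$ and $\rho:=\max\{|D_n|^{1/d},r_n\}$. By \eqref{eq:whp} and \eqref{eq:bracket}, we may assume that $|M_n(z)|\leq C\sqrt Y\log n$ for $|z|\leq n^2$. Proposition~\ref{prop:green} and Lemma~\ref{lem:pot} give $Y\leq C\rho+C\sqrt Y\log n$, so $Y\leq C\rho$. Proposition~\ref{prop:nondeg} with $L=\Psi(x)$ then gives $r_n^+\leq C\rho$.

Apply \eqref{eq:whp} to $Q$ stopped on leaving $\B_R$, for each integer $R\leq Cn$. This gives $|Q_n|\leq C\rho\sqrt{n\log n}$. For $f=|\cdot|^2$, we have $(P-I)f=1$ and $(K-P)f(x)=-2\gamma(x)\Psi(x)$. By \eqref{eq:dynkin},
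\begin{align*}
 \Big|2\gamma\int_{D_n}\Psi-n\Big|\leq|Q_n|+C\rho^d.
\end{align*}
Since $\int_{D_n}\Psi\geq c|D_n|^{1+1/d}$, we deduce that $\rho\leq Cr_n$, and \eqref{eq:crude} follows. So does \eqref{eq:moment}, because $2\gamma\int_{\B_{r_n}}\Psi=n$ and $\B_{r_n^-}\subset D_n\subset\overline\B_{r_n^+}$.

Let $E:=D_n\setminus\B_{r_n^-}$, and choose $z$ in the closure of $\R^d\setminus D_n$ with $\Psi(z)=r_n^-$. The local times vanish outside $D_n$. Hence \eqref{eq:convex}, \eqref{eq:shell} and Proposition~\ref{prop:green} give
\begin{align*}
 cr_n^{-d}\int_E(\Psi-r_n^-)\leq V_E(z)=V_{D_n}(z)\leq C\sqrt{r_n}\log n.
\end{align*}
Splitting $E$ at the level $r_n^-+r_n^{3/4}$, we get $|E|\leq Cr_n^{d-1/4}\log n$. Outside $\B_{r_n^-}$ we therefore have $\ell_n\leq C|E|^{1/d}+C\sqrt{r_n}\log n\leq r_n^{1-1/(5d)}$. Proposition~\ref{prop:nondeg} with $L=\Psi(x)-r_n^-$ yields $W_n\leq Cr_n^{1-1/(5d)}$. Together with \eqref{eq:moment}, this locates both radii.
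\end{proof}

From now on, $\mathcal G_n$ denotes the event on which the conclusions of Propositions~\ref{prop:nondeg} and~\ref{prop:coarse} hold, together with \eqref{eq:whp} for all $M(z)$ with $|z|\leq n^2$. It has high probability.

\section{Scaling limits of the boundary}

This section is deterministic. We use the coordinates $x=sz$ with $s>0$ and $z\in\Sigma$. Lebesgue measure is then $s^{d-1}\rmd s\,\mu(\mathrm dz)$, where $\mu:=|\nabla\Psi|^{-1}\sigma$. Note that $\nabla\Psi(sz)=\nabla\Psi(z)$ and $\nabla\Psi\rmd\mu=\nu\rmd\sigma$.

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
For $z\in\Sigma$, the function $k(\cdot,z)$ is nonnegative on $\Sigma$, and $0<\int_\Sigma k(x,z)\mu(\mathrm dx)\leq1$. If $h\in C(\Sigma)$ satisfies $\int_\Sigma k(x,z)(h(z)-h(x))\mu(\mathrm dx)\leq0$ at each of its maximum points $z$, then $h$ is constant.
\end{lemma}

\begin{proof}
By \eqref{eq:convex}, $k(\cdot,z)\geq0$ on $\{\Psi\geq1\}$. The upper bound follows from \eqref{eq:shell} for $\{1\leq\Psi\leq1+w\}$ and Fatou's lemma as $w\downarrow0$. For $x\in\Sigma$ near $-z$, we have $\nabla\Psi(x)\cdot(x-z)=2-\nabla\Psi(x)\cdot(x+z)\geq1$, so the integral is positive. This also shows that if $z$ is a maximum point of $h$, then so is every point near $-z$, and hence every point near $z$. The set of maximum points is thus open and closed in the connected set $\Sigma$.
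\end{proof}

\subsection{Compactness of the rescaled boundary}
Let $w_j\to0$ be positive numbers, let $E_j$ be Borel sets, and let $v_j\geq0$ be functions that vanish outside $E_j$. Let $\zeta\in C(\Sigma)$ and $C_0,c_*>0$. We make three assumptions.
\begin{enumerate}[label=(H\arabic*)]
\item $\B_{1-C_0w_j}\subset E_j\subset\B_{1+C_0w_j}$.
\item For every $A>0$, we have $v_j(x)=V_{E_j}(x)+w_j\zeta(x/\Psi(x))+o(w_j)$ uniformly on $\{|\Psi-1|\leq Aw_j\}$.
\item For every $t>0$, all large $j$ and every $x\in E_j\setminus\B_{1/2}$, there is $y$ with $v_j(y)\geq c_*tw_j$ and $\Psi(y)\geq\Psi(x)-tw_j+c_*|y-x|$.
\end{enumerate}
For $z\in\Sigma$, define
\begin{align*}
 h_j^-(z):=\frac{\inf\{s\geq0:sz\notin E_j\}-1}{w_j},\qquad h_j^+(z):=\frac{\sup\{s\geq0:sz\in E_j\}-1}{w_j}.
\end{align*}

\begin{proposition}\label{prop:limit}
Under \textup{(H1)--(H3)}, there is a subsequence along which $h_j^-$ and $h_j^+$ converge uniformly to the same continuous function $h$. If $\zeta=0$, then $h$ is constant.
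\end{proposition}

\begin{proof}
Let $\bar h_j(z):=w_j^{-1}\int_0^\infty(\1_{E_j}-\1_{\B_1})(sz)\rmd s$. Then $-C_0\leq h_j^-\leq\bar h_j\leq h_j^+\leq C_0$. We pass to a subsequence along which $\bar h_j\to\bar h$ weakly-$*$ in $L^\infty(\mu)$, and we define
\begin{gather*}
 h^-(z):=\liminf_{j\to\infty,\ z'\to z}h_j^-(z'),\qquad h^+(z):=\limsup_{j\to\infty,\ z'\to z}h_j^+(z'),\\
 \Phi(z,a):=\zeta(z)+\int_\Sigma k(x,z)\big(\bar h(x)-a\big)\mu(\mathrm dx).
\end{gather*}
We will prove that, for every $z\in\Sigma$,
\begin{align}
 \Phi(z,h^-(z))\leq0\leq\Phi(z,h^+(z)). \label{eq:key}
\end{align}
By Lemma~\ref{lem:max}, $\Phi(z,\cdot)$ is strictly decreasing. So \eqref{eq:key} gives $h^+\leq h^-$, and hence $h^+=h^-=:h$. This function is both upper and lower semicontinuous, and compactness of $\Sigma$ gives the uniform convergence. Then $\bar h=h$ almost everywhere and $\Phi(z,h(z))=0$. If $\zeta=0$, Lemma~\ref{lem:max} shows that $h$ is constant.

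\smallskip\noindent\emph{Step 1: a local expansion.}
Fix $z\in\Sigma$, $a\in\R$ and $\delta>0$. Let $s_j:=1+aw_j$, and let $U$ be the cone over $\Sigma\cap B(z,\delta)$. Define $\Phi_\delta(z,a)$ like $\Phi(z,a)$, with the integral restricted to $\Sigma\setminus B(z,\delta)$. By Lemma~\ref{lem:max}, $\Phi_\delta(z,a)\to\Phi(z,a)$ as $\delta\downarrow0$.

Suppose that $z_j\to z$ and $\Psi(z_j)=1+O(w_j)$. Then $s^{d-1}k(sx,z_j)\to k(x,z)$ uniformly over $x\in\Sigma\setminus B(z,\delta)$ and $s=1+O(w_j)$. By (H1), (H2) and \eqref{eq:shell},
\begin{align}
 v_j(z_j)=(s_j-\Psi(z_j))_++V_{U\cap E_j\setminus\B_{s_j}}(z_j)-V_{U\cap\B_{s_j}\setminus E_j}(z_j)+w_j\Phi_\delta(z,a)+o(w_j). \label{eq:expand}
\end{align}
This remains true along any further subsequence.

\smallskip\noindent\emph{Step 2: the first inequality in \eqref{eq:key}.}
Let $\eps>0$ and $a:=h^-(z)-\eps$. For small $\delta$ and large $j$, the set $U\cap\B_{s_j}\setminus E_j$ is empty. Along a subsequence, there are $z_j\notin E_j$ with $z_j\to z$ and $\Psi(z_j)=s_j+(\eps+o(1))w_j$. By \eqref{eq:convex}, $k(x,z_j)\geq0$ when $\Psi(x)\geq\Psi(z_j)$. The remaining points of $E_j\setminus\B_{s_j}$ lie in a shell of width $(\eps+o(1))w_j$. Since $v_j(z_j)=0$, \eqref{eq:shell} and \eqref{eq:expand} give $\Phi_\delta(z,a)\leq\eps$. We let $\delta\downarrow0$ and then $\eps\downarrow0$.

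\smallskip\noindent\emph{Step 3: magnification near an outer point.}
Suppose that the second inequality fails, say $\Phi(z,h^+(z))<-\eps<0$. Let $a:=h^+(z)+\eps$. Fix $\delta$ so small that $\beta:=-\Phi_\delta(z,a)>\eps$ and that $U\cap E_j\subset\B_{s_j}$ for large $j$.

Along a subsequence, there are $x_j\in E_j$ with $x_j\to z$ and $\Psi(x_j)=s_j-(\eps+o(1))w_j$. Apply (H3) to $x_j$ with $t=\eps/2$, and call the resulting point $y_j$. It belongs to $E_j$, so (H1) forces $|y_j-x_j|=O(w_j)$. Define
\begin{align*}
 \psi_j(x):=\frac{\Psi(y_j+w_jx)-s_j}{w_j},\quad \chi_j(x):=\1_{E_j}(y_j+w_jx),\quad u_j(x):=\frac{V_{E_j}(y_j+w_jx)}{w_j}+\zeta(z).
\end{align*}
By Lemma~\ref{lem:pot}, $|u_j-(-\psi_j)_+|\leq C$ and $\dv(\nabla u_j+\chi_j\nabla\psi_j)=0$. The fields $\chi_j\nabla\psi_j$ are uniformly bounded. The Calder\'on--Zygmund inequality \cite[Theorem~9.9]{GT} and interior estimates for harmonic functions therefore bound $u_j$ in $W^{1,q}_{\rm loc}$ for each $q<\infty$. The functions $\psi_j$ are convex, uniformly Lipschitz and bounded at the origin.

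Along a further subsequence, we thus have $u_j\to u$ and $\psi_j\to\psi$ locally uniformly, $\nabla\psi_j\to\nabla\psi$ almost everywhere, and $\chi_j\to\chi$ weakly-$*$. Here $u\in H^1_{\rm loc}$, and by (H2) it is also the locally uniform limit of $w_j^{-1}v_j(y_j+w_j\,\cdot)$. We conclude that
\begin{align}
 u\geq0,\quad 0\leq\chi\leq1,\quad (1-\chi)u=0,\quad \chi=0\text{ on }\{\psi>0\},\quad \dv(\nabla u+\chi\nabla\psi)=0, \label{eq:dam}
\end{align}
that $u\leq(-\psi)_++C$, and that
\begin{align}
 u(0)>0,\qquad\psi(0)\geq-3\eps/2. \label{eq:origin}
\end{align}
Multiplying $y_j+w_jx$ by $1+tw_j$ and using the homogeneity of $\Psi$, we also get $\psi(x+tz)=\psi(x)+t$ for all $x\in\R^d$ and $t\in\R$.

\smallskip\noindent\emph{Step 4: reflection.}
The set $F_j:=U\cap\B_{s_j}\setminus E_j$ lies in $\{s_j-C_1w_j\leq\Psi<s_j\}$ for some constant $C_1$. Let $A>C_1$, fix $x$ with $\psi(x)\leq-A$, and put $p_j:=y_j+w_jx$. Let $m_j$ be a point of $\partial\B_{s_j}$ nearest to $p_j$, and let $p_j^*:=2m_j-p_j$. For large $j$, we have $cAw_j\leq|p_j-m_j|=O(w_j)$.

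The ball $B(p_j,|p_j-m_j|)$ touches $\partial\B_{s_j}$ from inside at $m_j$. The perpendicular bisector of $p_j$ and $p_j^*$ is therefore a supporting hyperplane of $\B_{s_j}$. In particular, $p_j^*\in U\setminus\B_{s_j}$, so $v_j(p_j^*)=0$. For $y\in F_j$, we have $|y-p_j^*|\geq\max\{|y-p_j|,|p_j-m_j|\}$, and $\nabla\Psi(y)\cdot(y-p_j)\geq0$ by \eqref{eq:convex}. Using \eqref{eq:convex} once more, we get
\begin{align*}
 k(y,p_j)+k(y,p_j^*)\geq\frac{2\nabla\Psi(y)\cdot(y-m_j)}{\varsigma_d|y-p_j^*|^d}\geq-\frac{Cw_j}{|y-p_j^*|^d}.
\end{align*}
We integrate over $F_j$, using Lemma~\ref{lem:geom} in dyadic annuli around $p_j^*$, and obtain
\begin{align*}
 V_{F_j}(p_j)+V_{F_j}(p_j^*)\geq-\frac{Cw_j^2}{|p_j-m_j|}\geq-\frac{Cw_j}A.
\end{align*}
The constant depends on neither $x$ nor $A$. Adding \eqref{eq:expand} at $p_j$ and at $p_j^*$ now gives $u(x)+\psi(x)\leq-2\beta+C/A$.

For large $A$, we thus have $u+\psi\leq-2\eps$ on $\{\psi\leq-A\}$. By Proposition~\ref{prop:slab}, the same bound holds wherever $u>0$. This contradicts \eqref{eq:origin} and proves \eqref{eq:key}.
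\end{proof}

\section{Proof of the fluctuation theorems}

\subsection{The difference of the radii}

\begin{proposition}\label{prop:width}
There is $A<\infty$, depending only on the model and the constants in $\mathcal G_n$, such that for all large $n$, on $\mathcal G_n$,
\begin{align*}
 W_n\leq A\Big(\Lambda_n\log n+\max\big\{|M_n(z)|:|\Psi(z)-r_n^-|\leq AW_n\big\}\Big).
\end{align*}
\end{proposition}

\begin{proof}
Otherwise, for each $j$, there are $n=n_j\geq j$ and a path in $\mathcal G_n$ for which the bound fails with $A=j$. For this path, set
\begin{align*}
 E_j:=\frac{D_n}{r_n^-},\qquad w_j:=\frac{W_n}{r_n^-},\qquad v_j(x):=\frac{\ell_n(r_n^-x)}{2d\gamma r_n^-}.
\end{align*}
By Proposition~\ref{prop:coarse}, $w_j\to0$. Condition (H1) holds with $C_0=2$. Proposition~\ref{prop:green} gives (H2) with $\zeta=0$. Since $W_n>j\Lambda_n\log n$, Proposition~\ref{prop:nondeg} gives (H3). By Proposition~\ref{prop:limit}, $\sup h_j^+-\inf h_j^-\to0$ along a subsequence. But this difference equals one.
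\end{proof}

\subsection{Dimensions three and higher}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
We work on $\mathcal G_n$. Let $\omega(z):=(r_n^--\Psi(z))_++W_n+\log n$ and $Y:=\max_{x\in\Z^d}\ell_n(x)/\omega(x)$. The function $\omega$ is Lipschitz, and $3-2d\leq-d$. Hence \eqref{eq:bracket} gives
\begin{align*}
 \langle M(z)\rangle_n\leq CY\sum_{x\in\Rcal_n}\frac{\omega(z)+|x-z|}{(1+|x-z|)^{2d-2}}\leq CY(\omega(z)+\log n)\leq CY\omega(z).
\end{align*}
Thus $|M_n(z)|\leq C(1+\sqrt Y)\sqrt{\omega(z)\log n}$ for $|z|\leq n^2$. By \eqref{eq:shell},
\begin{align}
 |V_{D_n}-(r_n^--\Psi)_+|\leq W_n. \label{eq:cone}
\end{align}
Proposition~\ref{prop:green} now yields $Y\leq C(1+\sqrt Y)$, so $Y\leq C$.

By Proposition~\ref{prop:width}, $W_n\leq C\sqrt{(W_n+\log n)\log n}$, and hence $W_n\leq C\log n$. With \eqref{eq:crude} and \eqref{eq:moment}, this gives $|r_n^\pm-r_n|\leq C\log n$. The estimate \eqref{eq:highlt} follows from Proposition~\ref{prop:green}, \eqref{eq:cone} and the bound on $M_n$.

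It remains to bound $r_n^+$ from below. We first find many repeated visits near the level $r_n$. Let $t:=\eps\log n$, with $\eps>0$ to be chosen, and let $s:=r_n-2t$. By \eqref{eq:crude} and \eqref{eq:moment}, $\int_{D_n}\Psi\geq\int_{\B_{r_n}}\Psi-Cr_n^d\sqrt{\log n}$. Therefore $|D_n\setminus\B_{r_n-t}|\geq ctr_n^{d-1}$, and
\begin{align*}
 \sum_{x\in\Rcal_{n-1}}(\Psi(x)-s)_+\geq ct^2r_n^{d-1}.
\end{align*}
Let $\pi$ be the Euclidean projection onto $\overline\B_s$, and let $f(x):=|x-\pi x|^2$. For neighbors $x,x'$ we have $f(x')\leq f(x)+2(x-\pi x)\cdot(x'-x)+1$. By \eqref{eq:convex}, $b(x)\cdot(x-\pi x)\leq-c(\Psi(x)-s)_+$. Let $Z$ count the times $j<n$ with $\Psi(X_j)\geq s-t$; at all other times the increment of $f$ vanishes. Apply \eqref{eq:whp} to $N(f)$ stopped on leaving $\B_{r_n+C\log n}$. With high probability,
\begin{align*}
 0\leq f(X_n)\leq Z-ct^2r_n^{d-1}+C(\sqrt Z+1)(\log n)^2.
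\end{align*}
So $Z\geq ct^2r_n^{d-1}$. Only $O(r_n^{d-1}\log n)$ of these times are first visits. Hence at least $r_n^2$ times $j<n$ satisfy
\begin{align}
 \Psi(X_j)\geq r_n-3t\qquad\text{and}\qquad\ell_j(X_j)\geq1. \label{eq:trial}
\end{align}

At such a time, write $x=X_j$ and choose a lattice unit vector $e$ with $\xi(x)\cdot e\geq c_1$, where $c_1>0$ depends only on $\Psi$. By convexity, $\Psi(x+ie)\geq\Psi(x)+c_1i$ and $\xi(x+ie)\cdot e\geq c_1$ for all $i\geq0$. By \eqref{eq:drift}, $K(x+ie,x+(i-1)e)\geq c$. Consider the path that repeats the three steps $e,-e,e$ a total of $L$ times. Each of its steps in direction $e$ starts at a vertex that the walk has already left once. The walk thus follows this path with conditional probability at least $c_2^L$, for a constant $c_2>0$.

Take $L:=\lfloor c_3\log n\rfloor$, with $c_3$ so small that $c_2^L\geq r_n^{-1/2}$, and set $\eps:=c_1c_3/6$. Start a trial of length $3L$ whenever \eqref{eq:trial} holds and no trial is running. The probability that the first $\lceil r_n\rceil$ trials all start and fail is at most $e^{-\sqrt{r_n}}$. With high probability, that many trials end before time $n$. A successful one gives $r_n^+\geq r_n-3t+c_1L\geq r_n+c\log n$.

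The last assertion of the theorem follows from the Borel--Cantelli lemma, after adjusting $c$ and $C$.
\end{proof}

\subsection{Compactness in the plane}
Let $d=2$ from now on. On $\mathcal G_n$, Proposition~\ref{prop:width}, \eqref{eq:crude} and \eqref{eq:moment} give $|r_n^\pm-r_n|\leq C\sqrt{r_n}\log n$. Since \eqref{eq:cone} holds in every dimension, Proposition~\ref{prop:green} then gives
\begin{align}
 \max_{x\in\Z^2}\big|\ell_n(x)-4\gamma(r_n-\Psi(x))_+\big|\leq C\sqrt{r_n}\log n. \label{eq:profile}
\end{align}
Let $\mathcal T_n(a)$ be the event that $\mathcal G_n$ holds, that $|r_n^\pm-r_n|\leq Ca\sqrt{r_n}$, and that all $z,z'$ in the annulus $\{|\Psi-1|\leq r_n^{-1/4}\}$ satisfy
\begin{align}
 |M_n(r_nz)|\leq Ca\sqrt{r_n},\qquad |M_n(r_nz)-M_n(r_nz')|\leq Ca\sqrt{r_n}\big(|z-z'|^{1/3}+r_n^{-1/15}\big). \label{eq:holder}
\end{align}

\begin{lemma}\label{lem:chain}
For every $p>0$, the constants can be chosen so that, for all large $m$ and all $1\leq a\leq\log m$,
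\begin{align*}
 \P\big(\mathcal T_n(a)\text{ holds for all }m\leq n\leq2m\big)\geq1-e^{-a^2}-Cm^{-p}.
\end{align*}
\end{lemma}

\begin{proof}
Put $R:=r_m$. We may assume that $\mathcal G_n$ holds for all $n\in[m,2m]$. Let $y,y'\in B(0,CR)$ satisfy $\Psi(y),\Psi(y')\geq r_n-r_n^{3/4}$, and write $\varrho(x):=1+\min\{|x-y|,|x-y'|\}$. By \eqref{eq:profile}, $\ell_n(x)\leq C(\varrho(x)+R^{3/4})$. By \eqref{eq:gradG}, a step from $x$ changes $M(y)-M(y')$ by at most $C\min\{\varrho(x)^{-1},(1+|y-y'|)\varrho(x)^{-2}\}$. Summing over $|x|\leq CR$, we obtain
\begin{align}
 \langle M(y)\rangle_n\leq CR,\qquad\langle M(y)-M(y')\rangle_n\leq C\big(|y-y'|+R^{3/4}\log R\big). \label{eq:incr}
\end{align}

Let $\rho_i:=2^{-i}R$, and let $I$ be the last index with $\rho_I\geq R^{4/5}$. Given $n$ and $y=r_nz$ with $z$ in the annulus, choose for $0\leq i\leq I$ a point $y_i\in\rho_i\Z^2$ with $|y_i-y|\leq C\rho_i$ and $\Psi(y_i)\geq r_n$. There are $O(4^i)$ pairs of points of $\rho_i\Z^2\cap B(0,CR)$ at distance $O(\rho_i)$. To the difference martingale of each pair, apply \eqref{eq:freedman} with $v=C\rho_i$ and $t=C'\sqrt{\rho_i(a^2+i)}$. Do the same, with $i=0$, for $M$ at the $O(1)$ points of $\rho_0\Z^2\cap B(0,CR)$. For large $C'$, the total probability of failure is at most $e^{-a^2}/2$. These bounds cover all $n$ at once.

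By \eqref{eq:whp} and \eqref{eq:incr}, we may also assume that $|M_n(y)-M_n(y_I)|\leq CR^{2/5}\sqrt{\log m}$ for all $n$ and $y$. Summing along $y,y_I,\ldots,y_0$ proves the first bound in \eqref{eq:holder}. For the second, we may assume that $|z-z'|\leq1$. Let $i$ be the largest index $i\leq I$ with $|z-z'|\leq2^{-i}$, and join the two chains at level $i$. The resulting sum is at most $Ca2^{-i/3}\sqrt R$, as required.

Since $W_n\leq C\sqrt{r_n}\log n$, the maximum in Proposition~\ref{prop:width} is covered by \eqref{eq:holder}. Hence $W_n\leq Ca\sqrt{r_n}$. Finally, apply \eqref{eq:freedman} to $Q$ stopped on leaving $\B_{CR}$. Outside an event of probability $e^{-a^2}/2$, we get $|Q_n|\leq CaR^{5/2}$ for all $n\leq2m$. Then \eqref{eq:moment} gives $|r_n^\pm-r_n|\leq Ca\sqrt{r_n}$.
\end{proof}

For $f\in\mathcal P$, define $S_n(f):=N_n(f(\cdot/r_n))/(\gamma\sqrt{r_n})$.

\begin{lemma}\label{lem:compact}
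Take a sequence $n\to\infty$, numbers $1\leq a_n\leq\log n$, and for each $n$ a path in $\mathcal T_n(a_n)$. There are a subsequence and $h\in C(\Sigma)$ such that $H_n^\pm/a_n\to h$ uniformly, $\Delta_n/(a_n\sqrt{r_n})\to\max|h|$, and $S_n(f)/a_n\to L_f(h)$ for every $f\in\mathcal P$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{prop:limit} to the sets $D_n/r_n$, the widths $a_n/\sqrt{r_n}$ and the functions $\ell_n(r_n\,\cdot)/(4\gamma r_n)$. Condition (H1) is part of $\mathcal T_n(a_n)$, and (H3) follows from Proposition~\ref{prop:nondeg}. By \eqref{eq:holder}, the Arzel\`a--Ascoli argument and Proposition~\ref{prop:green}, condition (H2) holds along a subsequence for some continuous $\zeta$. This gives the limit $h$.

Up to $O(1)$, the distance $\Delta_n$ lies between $r_n^+-r_n$ and $\max\{r_n^+-r_n,r_n-r_n^-\}$. If $h(z)<0$, continuity of $h$ shows that $r_nz$ is at $\Psi$-distance at least $(|h(z)|-o(1))a_n\sqrt{r_n}$ from $D_n$. This proves the assertion about $\Delta_n$.

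Finally, apply \eqref{eq:dynkin} to $f(\cdot/r_n)$. Let $c_f$ be the constant value of the Laplacian of $f$. Taylor's formula and Lemma~\ref{lem:geom} give
\begin{align*}
 \gamma\sqrt{r_n}\,S_n(f)=\gamma r_n\int_{D_n/r_n}\nabla\Psi\cdot\nabla f-\frac{c_fn}{4r_n^2}+O(1).
\end{align*}
Integration by parts gives $\int_{\B_1}\nabla\Psi\cdot\nabla f=c_f\int_{\B_1}(1-\Psi)=c_fn/(4\gamma r_n^3)$. Therefore
\begin{align*}
 \frac{S_n(f)}{a_n}=\frac{\sqrt{r_n}}{a_n}\int_{\R^2}(\1_{D_n/r_n}-\1_{\B_1})\nabla\Psi\cdot\nabla f+o(1)\longrightarrow\int_\Sigma h\,\nabla\Psi\cdot\nabla f\rmd\mu=L_f(h).
\end{align*}
\end{proof}

\subsection{Identification of the planar limits}

\begin{lemma}\label{lem:scalar}
For $f\in\mathcal P$, the variable $S_n(f)$ converges in law to a centered normal variable with variance $\mathcal Q(f)$. Almost surely, $\limsup_nS_n(f)/\sqrt{2\log\log n}=\sqrt{\mathcal Q(f)}$.
\end{lemma}

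\begin{proof}
We may assume that $f$ is not constant, so that $\mathcal Q(f)>0$. Almost surely, $\mathcal G_n$ holds for all large $n$. We may therefore multiply $f$ by a smooth cutoff equal to one on $\B_2$ whenever we need bounded increments. The martingale $j\mapsto N_j(f(\cdot/r_n))/(\gamma\sqrt{r_n})$ then has increments $O(r_n^{-3/2})$. Only $O(r_n^2)$ steps use $K$. By \eqref{eq:profile}, its bracket at time $n$ is, almost surely,
\begin{align*}
 \frac1{2\gamma^2r_n^3}\sum_x\ell_n(x)|\nabla f(x/r_n)|^2+o(1)=\mathcal Q(f)+o(1).
\end{align*}
The martingale central limit theorem \cite[Corollary~3.1]{HH} gives the first assertion.

Let $q>1$, $n_i:=\lfloor q^i\rfloor$ and $R_i:=r_{n_i}$. By \eqref{eq:freedman} and the Borel--Cantelli lemma, almost surely,
\begin{align*}
 \limsup_{i\to\infty}\max_{j\leq n_i}\frac{|N_j(f(\cdot/R_i))|}{\gamma\sqrt{2R_i\log\log n_i}}\leq\sqrt{\mathcal Q(f)}.
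\end{align*}
The same holds for each homogeneous component $f_l$ of $f$. For $n_{i-1}<n\leq n_i$, we have $f(x/r_n)=f(x/R_i)+\sum_l((R_i/r_n)^l-1)f_l(x/R_i)$. Letting $q\downarrow1$ proves the upper bound.

For the lower bound, take $q$ large; the implied constants below do not depend on $q$. Let $Y$ be the martingale whose increments between times $n_{i-1}$ and $n_i$ are those of $\gamma^{-1}R_iN(f(\cdot/R_i))$. These increments are bounded. Put $t_i:=\mathcal Q(f)R_i^3$. Almost surely, for large $i$,
\begin{align*}
 \langle Y\rangle_{n_i}=(1+O(1/q))t_i,\qquad Y_{n_i}=R_i^{3/2}S_{n_i}(f)+O\big(\sqrt{q^{-1}t_i\log\log t_i}\big).
\end{align*}
The second estimate follows from \eqref{eq:freedman}, because the error is a sum of at most $n_{i-1}$ bounded martingale differences.

By Strassen's theorem \cite[Theorem~4.4]{Strassen}, a martingale with bounded increments and divergent bracket can be coupled with a Brownian motion $\mathsf B$ so that $Y_n=\mathsf B(\langle Y\rangle_n)+o(\langle Y\rangle_n^{1/2})$ almost surely. By the reflection principle, replacing $\mathsf B(\langle Y\rangle_{n_i})$ with $\mathsf B(t_i)$ eventually costs $O(\sqrt{q^{-1}t_i\log\log t_i})$. The second Borel--Cantelli lemma, applied to the increments $\mathsf B(t_i)-\mathsf B(t_{i-1})$, gives $\limsup_i\mathsf B(t_i)/\sqrt{2t_i\log\log t_i}\geq1-O(q^{-1/2})$. We let $q\to\infty$.
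\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Part (i) is Lemma~\ref{lem:chain} with $a=\sqrt{p\log m}$.

For (ii), fix $a\geq1$. For each $n$, the pair $(H_n^-,H_n^+)$ takes finitely many values. By Lemma~\ref{lem:compact}, the values that it takes on the events $\mathcal T_n(a)$ form a relatively compact set for the uniform norm. The same lemma shows that three quantities tend to zero uniformly on $\mathcal T_n(a)$: the distance from the pair to $\{(h,h):h\in C(\Sigma)\}$, the difference $S_n(f)-L_f(H_n^+)$, and the difference $\Delta_n/\sqrt{r_n}-\sup|H_n^+|$. By Lemma~\ref{lem:chain}, the laws of the pairs are tight, and these three quantities tend to zero in probability.

Every subsequential limit is therefore the law of a pair $(\mathsf h,\mathsf h)$ with $\mathsf h\in C(\Sigma)$. By Lemma~\ref{lem:scalar}, each $L_f(\mathsf h)$ is centered normal with variance $\mathcal Q(f)$. Linearity in $f$ then determines the joint law of these variables. By Lemma~\ref{lem:inj}, countably many of the continuous functionals $L_f$ separate the points of the Polish space $C(\Sigma)$, so they generate its Borel $\sigma$-field. Thus the law of $\mathsf h$ is unique, which proves the convergence. If $\mathsf h'$ is an independent copy, uniqueness also shows that $(\mathsf h+\mathsf h')/\sqrt2$ has the law of $\mathsf h$. By P\'olya's characterization of the normal law, every continuous linear functional of $\mathsf h$ is centered normal. This proves (ii) and the first assertion.

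For (iii), put $a_n:=\sqrt{2\log\log n}$. Lemma~\ref{lem:chain} with $m=2^i$ and the Borel--Cantelli lemma show that, almost surely, $\mathcal T_n(a_n)$ holds for all large $n$. By Lemma~\ref{lem:compact}, the sequences $H_n^\pm/a_n$ are relatively compact and have the same compact set $\mathcal C\subset C(\Sigma)$ of limit points. By Lemma~\ref{lem:scalar}, almost surely,
\begin{align*}
 \max_{h\in\mathcal C}L_f(h)=\sqrt{\mathcal Q(f)}
\end{align*}
for all $f\in\mathcal P$ with rational coefficients, and hence for all $f\in\mathcal P$.

Let $\mathcal K$ be the closed unit ball of the Cameron--Martin space of $\mathsf h$. It is a compact convex symmetric subset of $C(\Sigma)$, and $\max_{\mathcal K}L=(\E L(\mathsf h)^2)^{1/2}$ for every continuous linear functional $L$; see \cite[Chapters~2 and~3]{Bogachev}. Both $\mathcal K$ and the closed convex hull of $\mathcal C$ are compact for the Hausdorff topology generated by the $L_f$, and each $L_f$ has the same maximum on both. By the Hahn--Banach theorem, the two sets are equal. Each of the convex functionals $\max h$, $\max(-h)$ and $\max|h|$ thus has the same maximum on $\mathcal C$ as on $\mathcal K$, namely $\sigma_*$. By Lemma~\ref{lem:compact}, these three maxima are the upper limits in (iii).
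\end{proof}

\appendix
\section{A comparison principle in a slab}

\begin{proposition}\label{prop:slab}
Let $\psi$ be a Lipschitz function on $\R^d$ such that $\psi(x+tz)=\psi(x)+t$ for some fixed $z\in\R^d$ and all $x,t$. Let $u\in H^1_{\rm loc}(\R^d)$ be continuous, and let $(u,\chi)$ satisfy \eqref{eq:dam}. Let $A>0$ and $a\in\R$. Suppose that $u$ is bounded on $\{\psi\geq-A\}$ and that $u+\psi\leq a$ on $\{\psi\leq-A\}$. Then $u+\psi\leq a$ on $\{u>0\}$.
\end{proposition}

\begin{proof}
Since $\nabla u=0$ almost everywhere on $\{u=0\}$, we have $u=\chi u$ and $\nabla u=\chi\nabla u$. Thus $\dv(\chi\nabla(u+\psi))=0$. Let $g:=(u+\psi-a)_+$. The functions $\chi g$ and $\chi\nabla g$ vanish almost everywhere outside the slab $\{-A\leq\psi\leq0\}$, on which $u$ and $g$ are bounded.

Let $x'$ be the projection of $x$ onto $z^\perp$, and let $\phi$ be a compactly supported Lipschitz function of $x'$. We test the equation with $g\phi^2$, cut off inside $\{\psi>0\}$, where $\chi=0$. The Cauchy--Schwarz inequality gives
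\begin{align*}
 \int\chi|\nabla g|^2\phi^2\leq4\int\chi g^2|\nabla\phi|^2.
\end{align*}
Write $\partial_z:=z\cdot\nabla$. On $\{g>0\}$ we have $\partial_zu=\chi(\partial_zg-1)$, and so $\partial_z(ug^2)=\chi(g+2u)g\,\partial_zg-\chi g^2$. The function $ug^2\phi^2$ has compact support, and $\partial_z\phi=0$. Hence
\begin{align*}
 \int\chi g^2\phi^2=\int\chi(g+2u)g\,(\partial_zg)\,\phi^2\leq C\Big(\int\chi g^2\phi^2\Big)^{1/2}\Big(\int\chi|\nabla g|^2\phi^2\Big)^{1/2}.
\end{align*}
Together, these bounds give $\int\chi g^2\phi^2\leq4C^2\int\chi g^2|\nabla\phi|^2$. Take $\phi=(e^{-\lambda|x'|}-\eta)_+$ with $0<\lambda<1/(2C)$, and let $\eta\downarrow0$. The finite integral $\int\chi g^2e^{-2\lambda|x'|}$ must then vanish. Since $\chi=1$ almost everywhere on the open set $\{u>0\}$ and $g$ is continuous, $g=0$ there.
\end{proof}

\section{Auxiliary lemmas}

The second bound below is the cell estimate of \cite{BNPS}, adapted to \eqref{eq:drift}.

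\begin{lemma}\label{lem:geom}
For all $z\in\R^d$ and $s,w,\rho>0$,
\begin{align*}
 \big|\{s\leq\Psi\leq s+w\}\cap B(z,\rho)\big|\leq Cw\rho^{d-1},\qquad\sum_{x\in\Z^d\cap B(z,\rho)}\mathrm{err}(x)\leq C(1+\rho)^{d-1}.
\end{align*}
In particular, $\mu(\Sigma\cap B(z,\rho))\leq C\rho^{d-1}$.
\end{lemma}

\begin{proof}
By \eqref{eq:convex}, we can cover $\R^d$ by finitely many convex cones, in each of which $\Psi$ increases at rate at least $c$ in some fixed direction. Fubini's theorem along that direction gives the first bound. Letting $w\downarrow0$ gives the bound on $\mu$.

The origin and the exceptional hyperplanes contribute $O((1+\rho)^{d-1})$ to the sum. For any other vertex $x$, let $g(y):=\Psi(y)-\Psi(x)-\xi(x)\cdot(y-x)$. This function is convex, and $0\leq g(y)\leq\nabla g(y)\cdot(y-x)$. Let $\mathfrak m$ be the distributional Laplacian of $\Psi$, which is a positive measure. Then
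\begin{align*}
 \mathrm{err}(x)\leq C\sup_{B(x,2d)}g\leq C\int_{B(x,3d)}g\leq C\int\big(16d^2-|y-x|^2\big)_+^2\,\mathfrak m(\mathrm dy)\leq C\,\mathfrak m(B(x,4d)).
\end{align*}
The first two inequalities use convexity, and the third uses integration by parts. Since $\Psi$ is Lipschitz, $\mathfrak m(B(z,r))\leq Cr^{d-1}$. Summing over $x$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:inj}
Let $d=2$. If $h\in C(\Sigma)$ and $L_f(h)=0$ for all $f\in\mathcal P$, then $h=0$.
\end{lemma}

\begin{proof}
For large $|y|$, the function $x\mapsto\log|x-y|$ is a series of harmonic polynomials that converges in $C^1(\overline\B_1)$. Hence $\int_\Sigma k(x,y)h(x)\mu(\mathrm dx)=0$ for large $|y|$, and by analyticity for all $y\notin\overline\B_1$. By the divergence theorem, the same is true with a constant in place of $h$. If $z$ is a maximum point of $h$, we thus have
\begin{align*}
 \int_\Sigma k(x,(1+t)z)\big(h(z)-h(x)\big)\mu(\mathrm dx)=0\quad\text{for }t>0.
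\end{align*}
By \eqref{eq:convex}, the negative part of the kernel is at most $Ct(t+|x-z|)^{-2}$. By Lemma~\ref{lem:geom}, this function has bounded $\mu$-integral, and it concentrates at $z$ as $t\downarrow0$. Its contribution therefore tends to zero. Fatou's lemma gives $\int_\Sigma k(x,z)(h(z)-h(x))\mu(\mathrm dx)\leq0$. By Lemma~\ref{lem:max}, $h$ is constant, and the choice $f(x)=|x|^2$ shows that the constant is zero.
\end{proof}

\end{document}
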